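\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\setof}[1]{\left\{ #1\right\}}
\newcommand{\setdef}[2]{\left\{ #1 \,\middle|\, #2 \right\}}
\newcommand{\mvmap}{\rightrightarrows}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\scR}{\mathscr R}\newcommand{\scB}{\mathscr B}
\newcommand{\sAtt}{\mathsf{Att}}\newcommand{\sJ}{\mathsf J}
\newcommand{\sANbhd}{\mathsf{ANbhd}}
\newcommand{\sANbhdR}{\mathsf{ANbhd}_{\scR}}
\newcommand{\sInvsetp}{\mathsf{Invset}^{+}}
\newcommand{\tA}{\widetilde A}\newcommand{\tB}{\widetilde B}
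\newcommand{\tU}{\widetilde U}\newcommand{\tW}{\widetilde W}
\newcommand{\tcD}{\widetilde{\mathcal D}}
\newcommand{\hA}{\widehat A}\newcommand{\hU}{\widehat U}
\newcommand{\hV}{\widehat V}\newcommand{\hX}{\widehat X}
\newcommand{\hi}{\hat\iota}\newcommand{\hr}{\hat\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\bomega}{\boldsymbol\omega}
\DeclareMathOperator{\cl}{cl}\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\Bas}{Bas}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Attractor Lattices for Hybrid Systems\\ without the Trapping Guard Condition}
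\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study attractors of hybrid systems on compact metric spaces, with no continuity assumption on the time or place of impact. We prove that the attractor lattice of every such system is isomorphic to that of a continuous semiflow, which is the hybrid suspension when the trapping guard condition holds. Every finite sublattice of attractors embeds in the attractor lattice of any sufficiently fine combinatorial approximation with a sufficiently long time horizon, and the grids need not be nested. Realization by forward invariant families of grid elements can fail, and we give a necessary and sufficient condition for it. Under the trapping guard condition, this condition always holds, every horizon suffices, and there is an epimorphism defined on all regular closed attracting neighborhoods of the suspension. These results extend the main theorem of Kalies, Rivas, and Wehbe, and examples show that the remaining restrictions are necessary.
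\end{abstract}

\section{Introduction}

This paper removes the trapping guard condition from the lattice theory of hybrid attractors, and determines which parts of that theory survive. For a continuous map or semiflow on a compact metric space, Kalies, Mischaikow, and Vandervorst showed that the attractors form a bounded distributive lattice whose finite sublattices lift to lattices of attracting neighborhoods~\cite{KMV1}. They also showed that these lifts can be taken to consist of forward invariant families of outer approximations on nested grids. For grids that are not nested, they obtained lifts to the larger lattice of attracting sets~\cite{KMV2}.

A hybrid system $\cH=(X,\varphi,G,r)$ flows by $\varphi$ until it reaches the guard $G$, and then jumps by the reset $r$. The trapping guard condition (TGC) of~\cite{KGK} asks that all states near $G$ reach $G$, at a time and place that vary continuously. It makes the suspension semiflow $\Phi$ on $\Sigma X$ continuous, and it fails, for instance, when a trajectory grazes the guard while its neighbors pass by. Assuming TGC, Kalies, Rivas, and Wehbe proved three statements~\cite[Theorem~1.1]{KRW}. The attractor lattices of $\cH$ and $\Phi$ are isomorphic. A regularized preimage $\rho$ maps a sublattice $\tcD$ of the regular closed attracting neighborhoods of $\Phi$ onto those of $\cH$, and $\tcD$ may be taken to be the whole lattice if $G\cup r(G)$ has empty interior. Finally, finite sublattices of attractors are realized by forward invariant families on every contracting cofiltration of grids on $X$.

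We keep their definitions and drop TGC. The \emph{basin} $\Bas(A)$ of an attractor $A$ is the set of points with a neighborhood $V$ such that $\omega(V,\cH)\subseteq A$. A finite sublattice $\cA$ of attractors satisfies the \emph{interpolation condition} if for every $x\in X$ there is a join-irreducible element $P$ of $\cA$ with
\begin{equation}\label{eq:interp}
  x\in\Bas(P)\qquad\text{and}\qquad P\subseteq A\ \text{ for every $A\in\cA$ that contains $x$.}
\end{equation}
A \emph{$(T,\delta)$-approximation} is a multivalued map on a grid of $X$ that encloses, with accuracy $\delta$, the transitions of hybrid duration between $T$ and $T+3$ (Definition~\ref{def:approx}). With the notation of Section~\ref{sec:prelim}, we prove the following.

\begin{theorem}\label{thm:main}
Let $\cH$ be any hybrid system on a compact metric space $X$. Then $\sAtt(\cH)$ is a bounded distributive lattice, and the following hold.
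\begin{enumerate}[(i)]
\item There are a continuous semiflow $\Psi$ on a compact metrizable space $\hX$ and an injection $\hi:X\to\hX$, taking trajectories into orbits, such that
\[
  \omega(\hU,\Psi)\longmapsto\omega(\hi^{-1}(\hU),\cH),\qquad \hU\in\sANbhd(\hX,\Psi),
\]
is a lattice isomorphism $\sAtt(\hX,\Psi)\to\sAtt(\cH)$. Under TGC, $\Psi$ is conjugate to $\Phi$.
\item For every finite sublattice $\cA\subseteq\sAtt(\cH)$ there are $T_0,\delta_0>0$ such that every $(T,\delta)$-approximation $\cF:\cX\mvmap\cX$ with $T\ge T_0$ and $\delta\le\delta_0$ admits a lattice monomorphism $\ell:\cA\to\sAtt(\cX,\cF)$ for which $|\ell(A)|$ is an attracting neighborhood of $A$ for all $A\in\cA$.
\item The conclusion of (ii) holds for $\cA$ with $\sInvsetp(\cX,\cF)$ in place of $\sAtt(\cX,\cF)$ if and only if $\cA$ satisfies the interpolation condition. If it does not, then on some contracting cofiltration of grids no choice of multivalued maps realizes $\cA$.
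\item Under TGC, every finite sublattice satisfies the interpolation condition, and any $T_0>0$ may be used in (iii). Moreover, $\rho|_{\tcD}$ extends to a lattice epimorphism
\[
  \hr:\sANbhdR(\Sigma X,\Phi)\twoheadrightarrow\sANbhdR(X,\cH),\qquad
  \omega(\hr(E),\cH)=X\cap\omega(E,\Phi),
\]
with no assumption on the interior of $G\cup r(G)$.
\end{enumerate}
\end{theorem}

Part (i) is Proposition~\ref{prop:tgc-conj} together with Theorem~\ref{thm:correspondence}. Parts (ii) and (iii) are Theorems~\ref{thm:edges} and~\ref{thm:criterion}, and part (iv) consists of Theorems~\ref{thm:rho} and~\ref{thm:fixed}. Under TGC, the theorem yields the conclusions of~\cite[Theorem~1.1]{KRW}, now with grids that need not be nested and with no grid on $\Sigma X$.

Section~\ref{sec:examples} shows that the statement cannot be simplified. Without TGC, the interpolation condition can fail, the epimorphism in (iv) need not exist for any continuous semiflow, and no bounded horizon need suffice. Even for a flow, infinite sublattices need not lift.

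Attractor--repeller decompositions are known beyond TGC for closed relations~\cite{McGehee} and for hybrid systems with closed solution sets~\cite{Akin,Goebel}. The systems considered here need not have closed solution sets, and closing them can change the attractors (Example~\ref{ex:horizon}). Lattices of attractors of discontinuous systems, defined as maximal invariant sets, appear in~\cite{KV}. Our semiflow is a translation semiflow on a space of trajectories, an idea used for multivalued systems in~\cite{Sell,Akin}, and we topologize this space by convergence of graphs, as is customary for hybrid arcs~\cite{GST}. The additional step is to allow exactly one infinitesimal break in each trajectory. The description of lifts by order-preserving labels comes from~\cite{KMV3,KKV}, and the existence of such labels on a finite graph is the subject of~\cite{KKV}.

\section{Preliminaries}\label{sec:prelim}

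\subsection{Lattices, Attractors, and Grids}

Sublattices contain $0$ and $1$, and homomorphisms preserve them. Let $\cA$ be a finite distributive lattice and $\sJ(\cA)$ its set of join-irreducible elements. Every element is the join of the members of $\sJ(\cA)$ below it. By Birkhoff duality, the homomorphisms $\ell:\cA\to\cP(Y)$ into a power set correspond to the \emph{labelings} $\lambda:Y\to\sJ(\cA)$ through
\begin{equation}\label{eq:label}
  \ell(A)=\setdef{y\in Y}{\lambda(y)\le A}.
\end{equation}

Let $(X,d)$ be a nonempty compact metric space. We write $B_\eps(E)$ and $\overline B_\eps(E)$ for the open and closed $\eps$-neighborhoods of $E$; both are empty if $E$ is. The regular closed sets form a complete Boolean algebra $\scR(X)$, with $E\vee F=E\cup F$, $E\wedge F=\cl\Int(E\cap F)$, and $E^*=\cl(X\setminus E)$.

A \emph{grid} $\cX$ indexes a finite cover of $X$ by nonempty regular closed sets $|\xi|$ with $|\xi|\cap\Int|\eta|=\emptyset$ for $\xi\ne\eta$. Its diameter is the largest diameter of an element. The evaluation $|\cU|:=\bigcup_{\xi\in\cU}|\xi|$ is a monomorphism $\cP(\cX)\to\scR(X)$. Note that
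\begin{equation}\label{eq:cells}
  x\in\Int|\cU|\iff\text{every $\xi$ with $x\in|\xi|$ belongs to $\cU$.}
\end{equation}
A \emph{contracting cofiltration} is a sequence of grids, each refining the previous one, whose diameters tend to zero. Every compact metric space has one~\cite{KMV2}.

We regard a multivalued map $\cF:\cX\mvmap\cX$ as a directed graph. The families with $\cF(\cU)\subseteq\cU$ form a sublattice $\sInvsetp(\cX,\cF)$ of $\cP(\cX)$. The families with $\cF(\cU)=\cU$, ordered by inclusion, form the lattice $\sAtt(\cX,\cF)$ of combinatorial attractors. For forward invariant $\cU$, the iterates $\cF^k(\cU)$ stabilize at a family $\bomega(\cU)$, and $\bomega:\sInvsetp(\cX,\cF)\to\sAtt(\cX,\cF)$ is a lattice epimorphism~\cite[Section~2]{KMV2}.

For a continuous semiflow $\Psi$ on a compact metric space, let $\omega(U,\Psi):=\bigcap_{T\ge0}\cl\Psi([T,\infty),U)$. This set is compact and invariant, and it equals $\omega(\cl U,\Psi)$. A set $U$ is an \emph{attracting neighborhood of $A$} if $A=\omega(U,\Psi)\subseteq\Int U$, and $A$ is then an \emph{attractor}. We write $\sAtt$, $\sANbhd$, and $\sANbhdR$ for the attractors, the attracting neighborhoods, and the regular closed attracting neighborhoods.

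\subsection{Hybrid Dynamical Systems}

As in~\cite{KRW}, a \emph{hybrid system} $\cH=(X,\varphi,G,r)$ consists of a compact metric space $X$, a closed set $G\subseteq X$, a continuous map $r:G\to X$, and a local semiflow $\varphi$ on $X\setminus G$ whose orbits of finite duration converge to points of $G$. The trajectory of $x$ follows $\varphi$ outside $G$ and is reset by $r$ whenever it is in $G$. Its state after flow time $t$ and $n$ resets is $\psi_x(t,n)$, and we call $t+n$ the \emph{hybrid time}. Trajectories have two properties that we use throughout.
\begin{enumerate}
\item[(H1)] The hybrid times of a trajectory meet every closed interval of length one in $[0,\infty)$.
\item[(H2)] The part of a trajectory after any of its hybrid times is again a trajectory.
\end{enumerate}
Let $\psi(I,U)$ be the set of states reached from $U$ at hybrid times in $I$, and let
\[
  \omega(U,\cH):=\bigcap_{T\ge0}\cl\psi([T,\infty),U).
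\]
Attractors and attracting neighborhoods of $\cH$ are defined from $\omega(\cdot,\cH)$ as above. We abbreviate $\omega(U,\cH)$ to $\omega(U)$.

The \emph{suspension space} $\Sigma X$ is obtained by attaching $G\times[0,1]$ to $X$ through $(g,0)\sim g$ and $(g,1)\sim r(g)$. It is compact and metrizable~\cite{KGK}. We regard $X$ as a subspace, and write $\pi(g,s)$ for the class of $(g,s)$. Following $\varphi$ in $X\setminus G$ and crossing each attached interval at unit speed defines $\Phi:[0,\infty)\times\Sigma X\to\Sigma X$. This map satisfies the semigroup law, and each orbit $t\mapsto\Phi(t,z)$ is continuous, but $\Phi$ need not be continuous in $z$. For $x\in X$, we have $\Phi(s,x)\in X$ exactly when $s=t+n$ is a hybrid time of $\psi_x$, and then $\Phi(s,x)=\psi_x(t,n)$.

The system satisfies \emph{TGC} if, on some neighborhood of $G$, the time needed to reach $G$ is finite and continuous, and $\varphi$ extends continuously up to that time. In this case $\Phi$ is continuous~\cite[Proposition~6.9]{KGK}. For $E\subseteq\Sigma X$, let $\rho(E):=\cl_X\Int_X(X\cap E)$. We use the following results only when TGC is assumed.

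\begin{proposition}[{\cite[Theorem~4.6, Lemma~4.9, Proposition~4.20, and their proofs]{KRW}}]\label{prop:known}
Suppose that $\cH$ satisfies TGC.
\begin{enumerate}[(i)]
\item The map $\tA\mapsto X\cap\tA$ is an isomorphism $\sAtt(\Sigma X,\Phi)\to\sAtt(\cH)$. If $\tU$ is an attracting neighborhood of $\tA$, then $X\cap\tU$ is an attracting neighborhood of $X\cap\tA$.
\item The sets $E\in\scR(\Sigma X)$ with $\Int_X(X\cap\partial E)=\emptyset$ form a sublattice $\scB$, and $\rho:\scB\to\scR(X)$ is a homomorphism.
\item For each $U\in\sANbhdR(X,\cH)$ there is $E_U\in\sANbhdR(\Sigma X,\Phi)$ with $X\cap E_U=U$ and $\Int_XU\subseteq\Int_{\Sigma X}E_U$. The lattice $\tcD$ is generated by these sets.
\end{enumerate}
\end{proposition}

\section{Attractor Lattices for General Hybrid Systems}\label{sec:lattice}

From now on, $\cH$ is an arbitrary hybrid system. By definition, $\omega$ preserves finite unions, and so it is monotone.

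\begin{lemma}\label{lem:omega}
Let $U,V\subseteq X$.
\begin{enumerate}[(i)]
\item If, for some $T$, every trajectory from $U$ meets $V$ by hybrid time $T$, then $\omega(U)\subseteq\omega(V)$.
\item If $\omega(U)\subseteq\Int V$, then $\psi([T,\infty),U)\subseteq V$ for some $T$, and $\omega(U)\subseteq\omega(V)$.
\item If $A$ is an attractor and $\omega(V)\subseteq A\subseteq\Int V$, then $V$ is an attracting neighborhood of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), (H2) gives $\psi([S+T,\infty),U)\subseteq\psi([S,\infty),V)$ for all $S$. In (ii), the compact sets $\cl\psi([T,\infty),U)$ decrease to a subset of $\Int V$, so one of them lies in $V$. The second claim then follows from (H1) and (i). For (iii), write $A=\omega(U)$ and apply (ii).
\end{proof}

\begin{proposition}\label{prop:lattice}
Ordered by inclusion, $\sAtt(\cH)$ is a bounded distributive lattice whose join is the union. The families $\sANbhd(X,\cH)$ and $\sANbhdR(X,\cH)$ are sublattices of $\cP(X)$ and $\scR(X)$, and $\omega$ is an epimorphism from each of them onto $\sAtt(\cH)$.
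\end{proposition}
\begin{proof}
Let $U$ and $U'$ be attracting neighborhoods of $A$ and $A'$. Then $U\cup U'$ is one of $A\cup A'$. Since $\omega(U\cap U')\subseteq A\cap A'\subseteq\Int(U\cap U')$, the set $U\cap U'$ is also attracting, and Lemma~\ref{lem:omega}(ii) gives
\begin{equation}\label{eq:glb}
  \omega(V)\subseteq A\cap A'\ \Longrightarrow\ \omega(V)\subseteq\omega(U\cap U')\qquad\forall\,V\subseteq X.
\end{equation}
Thus $\omega(U\cap U')$ is the greatest attractor contained in $A$ and $A'$. Hence $\sAtt(\cH)$ is a homomorphic image of the distributive lattice $\sANbhd(X,\cH)$, with bounds $\emptyset$ and $\omega(X)$. By Lemma~\ref{lem:omega}(iii), every attractor has a regular closed attracting neighborhood, and for closed $U,U'$ the sets $\cl\Int(U\cap U')$ and $U\cap U'$ are attracting neighborhoods of the same attractor. This proves the claims about $\sANbhdR(X,\cH)$.
\end{proof}

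\begin{lemma}\label{lem:basin}
The basin $\Bas(A)$ is an open set containing $A$, and $\omega(K)\subseteq A$ for every compact $K\subseteq\Bas(A)$. The map $\Bas:\sAtt(\cH)\to\cP(X)$ preserves meets and bounds.
\end{lemma}
\begin{proof}
The first sentence follows from the definition and a finite cover of $K$. Meets are preserved by~\eqref{eq:glb}. Finally, $\Bas(\omega(X))=X$, and $\Bas(\emptyset)=\emptyset$ because nonempty sets have nonempty $\omega$-limits.
\end{proof}

Without TGC, the map $\Bas$ need not preserve joins. This is the source of the obstruction in Theorem~\ref{thm:main}(iii).

\section{The Semiflow Correspondence}

\subsection{Broken orbits}

Fix a metric $d_\Sigma$ on $\Sigma X$. Let $\cK$ be the space of closed subsets of $(0,\infty)\times\Sigma X$ with the Fell topology. It is compact and metrizable, and the sets that miss a given compact set form an open subset of $\cK$. Convergence is in the sense of Kuratowski: $\Gamma_k\to\Gamma$ if every point of $\Gamma$ is a limit of points of the $\Gamma_k$, and every cluster point in $(0,\infty)\times\Sigma X$ of such points lies in $\Gamma$~\cite[Chapter~5]{Beer}. In particular, if $\Gamma_k$ and $\Delta_k$ converge and agree over the time interval $(0,L_k)$, where $L_k\to L\le\infty$, then their limits agree over $(0,L)$. Define
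\[
  \Psi(s,\Gamma):=\setdef{(t,z)}{t>0,\ (t+s,z)\in\Gamma},\qquad s\ge0.
\]
Since the time axis is open at $0$, both conditions for Kuratowski convergence pass from $\Gamma_k\to\Gamma$ to $\Psi(s_k,\Gamma_k)\to\Psi(s,\Gamma)$ when $s_k\to s$. Thus $\Psi$ is a continuous semiflow on $\cK$.

\begin{definition}
For $z,z'\in\Sigma X$ and $b\ge0$, the \emph{broken orbit} $\Gamma(z,b,z')\in\cK$ is
\[
  \setdef{(t,\Phi(t,z))}{0<t\le b}\cup\setdef{(t,\Phi(t-b,z'))}{t\ge b,\ t>0},
\]
and its \emph{defect} is $d_\Sigma(\Phi(b,z),z')$. Let $\hX\subseteq\cK$ be the set of limits of sequences of broken orbits whose defects tend to zero. Let $j(z):=\Gamma(z,0,z)$ be the graph of the orbit of $z$, and let $\hi:=j|_X$.
\end{definition}

A translate of a broken orbit is either a broken orbit with the same defect or an element of $j(\Sigma X)$. Hence $\hX$ is compact and forward invariant, and we restrict $\Psi$ to it. The map $j$ is injective because orbits are continuous at time $0$, and $\Psi(t,j(z))=j(\Phi(t,z))$. In particular, $\hi(\psi_x(t,n))=\Psi(t+n,\hi(x))$.

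\begin{proposition}\label{prop:tgc-conj}
Under TGC, $j:\Sigma X\to\hX$ is a homeomorphism that conjugates $\Phi$ to $\Psi$.
\end{proposition}
\begin{proof}
Consider broken orbits $\Gamma(z_k,b_k,z_k')$ whose defects tend to zero, with $z_k\to z$ and $b_k\to b\le\infty$. If $b<\infty$, then $z_k'\to\Phi(b,z)$. In either case, continuity of $\Phi$ and the semigroup law give $\Gamma(z_k,b_k,z_k')\to j(z)$. Therefore $j$ is a continuous bijection between compact metrizable spaces.
\end{proof}

\begin{lemma}\label{lem:enter}
Every orbit of $\Psi$ in $\hX$ meets $\cl\hi(X)$.
\end{lemma}
\begin{proof}
Let $\Gamma=\lim\Gamma(z_k,b_k,z_k')$. Passing to a subsequence, either $b_k\to\infty$ and $\Gamma=\lim j(z_k)$, or $b_k\le b$ for all $k$ and $\Psi(b,\Gamma)=\lim j(\Phi(b-b_k,z_k'))$. So the orbit contains a point $\Delta=\lim j(w_k)$. Choose $s_k\in[0,1]$ with $\Phi(s_k,w_k)\in X$. If $s$ is a cluster point of $(s_k)$, then $\Psi(s,\Delta)\in\cl\hi(X)$.
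\end{proof}

\subsection{Attractors}

The next lemma is the reason for allowing a break. Note that $\hi$ need not be continuous.

\begin{lemma}\label{lem:pullback}
If $\hU\in\sANbhd(\hX,\Psi)$, then $U:=\hi^{-1}(\hU)\in\sANbhd(X,\cH)$.
\end{lemma}
\begin{proof}
Let $\hA:=\omega(\hU,\Psi)$ and $x\in\omega(U)$. Choose $u_k\in U$ and $t_k\to\infty$ with $\Phi(t_k,u_k)\to x$. If $x\notin\Int U$, there are $x_k\in X\setminus U$ with $x_k\to x$, and we may assume that $\hi(x_k)\to\Gamma$. Then $\Gamma\notin\Int\hU$. We obtain a contradiction by showing that $\Gamma\in\hA$.

Fix an integer $L\ge1$, and let $w_k:=\Phi(t_k-L,u_k)$ for large $k$. The defects of $\Gamma(w_k,L,x_k)$ tend to zero. Along a subsequence,
\[
  \Gamma(w_k,L,x_k)\to\Gamma_L\in\hX,\qquad j(w_k)=\Psi(t_k-L,\hi(u_k))\to\Delta_L\in\hA.
\]
Here $\Psi(L,\Gamma_L)=\Gamma$, and $\Gamma_L$ agrees with $\Delta_L$ over $(0,L)$. The latter implies that every cluster point of $(\Gamma_L)$ lies in $\hA\subseteq\Int\hU$. Hence $\Gamma_L\in\hU$ and $\Gamma\in\Psi(L,\hU)$ for all large $L$, so $\Gamma\in\hA$.
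\end{proof}

\begin{lemma}\label{lem:order}
Let $\hU,\hV\in\sANbhd(\hX,\Psi)$, and let $U,V$ be their preimages under $\hi$. Then
\[
  \omega(\hU,\Psi)\subseteq\omega(\hV,\Psi)\iff\omega(U)\subseteq\omega(V).
\]
\end{lemma}
\begin{proof}
If the left side holds, then $\Psi([T,\infty),\hU)\subseteq\hV$ for some $T$. Thus $\psi([T,\infty),U)\subseteq V$, and Lemma~\ref{lem:omega}(i) gives the right side.

Suppose that the right side holds. By Lemmas~\ref{lem:pullback} and~\ref{lem:omega}(ii), $\psi([T,\infty),U)\subseteq V$ for some $T$. Let $\Gamma\in\hA:=\omega(\hU,\Psi)$. By invariance, there are $\Gamma_m\in\hA$ with $\Psi(m,\Gamma_m)=\Gamma$ for $m\ge1$. Let $\Delta\in\hA$ be a cluster point of $(\Gamma_m)$. By Lemma~\ref{lem:enter}, $\Psi(s,\Delta)=\lim\hi(x_k)$ for some $s\ge0$ and $x_k\in X$. This limit lies in $\hA\subseteq\Int\hU$, so $x_k\in U$ for large $k$.

By (H1), there are then $t_k\in[T,T+1]$ with $\Phi(t_k,x_k)\in V$. Passing to the limit, the orbit of $\Delta$ meets $\cl\hV$. Since $\omega(\cl\hV,\Psi)\subseteq\Int\hV$, we have $\Psi(s',\Delta)\in\Int\hV$ for some $s'$. Consequently $\Psi(s',\Gamma_m)\in\hV$, and hence $\Gamma\in\Psi(m-s',\hV)$, for infinitely many $m$. Therefore $\Gamma\in\omega(\hV,\Psi)$.
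\end{proof}

The next lemma is the reason for allowing only one break.

\begin{lemma}\label{lem:onto}
For every $A\in\sAtt(\cH)$ there is $\hU\in\sANbhd(\hX,\Psi)$ with $\omega(\hi^{-1}(\hU))=A$.
\end{lemma}
\begin{proof}
Choose an open attracting neighborhood $U$ of $A$, a compact $W\subseteq U$ with $A\subseteq\Int W$, and $T_1\ge0$ with $\psi([T_1,\infty),U)\subseteq W$. Define
\begin{align*}
  \tU&:=U\cup\pi\big((U\cap G)\times[0,1)\big)\cup\pi\big(r^{-1}(U)\times(0,1]\big),\\
  \tW&:=W\cup\pi\big((W\cap r^{-1}(W))\times[0,1]\big).
\end{align*}
Then $\tU$ is open, $\tW\subseteq\tU$ is compact, and $X\cap\tU=U$. Each point of $\tU$ either comes from $U$ or reaches $U$ in time less than one. After time $T_1+1$, an orbit from $U$ crosses only intervals with both endpoints in $W$. So, with $T:=T_1+2$,
\begin{equation}\label{eq:absorb}
  \Phi([T,\infty),\tU)\subseteq\tW.
\end{equation}

For $s>0$, let $O_s$ be the open set of all $\Gamma\in\hX$ that miss $[s,s+T]\times(\Sigma X\setminus\tU)$. Let $C$ be the set of all $\Gamma\in\cK$ for which there is $a\ge-T$ such that $z\in\tW$ whenever $(t,z)\in\Gamma$ and $t\notin[a,a+T]$. The set $C$ is closed, as one sees by passing to a subsequence along which $a$ converges or tends to infinity. We claim that
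\begin{equation}\label{eq:claim}
  \Psi(t,O_s)\subseteq C\qquad\forall\,t\ge s+2T.
\end{equation}
By continuity of $\Psi$, it suffices to consider a broken orbit $\Gamma(z,b,z')$ that misses $[s,s+T]\times(\Sigma X\setminus\tU)$ and has defect at most $\eps$, where $\overline B_\eps(\tW)\subseteq\tU$. If $b\le s+T$, its second piece is in $\tU$ at time $s+T$. By~\eqref{eq:absorb}, it is in $\tW$ from time $s+2T$ on. If $b>s+T$, its first piece is in $\tU$ at time $s$, and hence in $\tW$ during $[s+T,b]$. Then $z'\in\tU$, and the second piece is in $\tW$ from time $b+T$ on. This proves~\eqref{eq:claim}.

Let $\hU:=O_1\cup O_{2T+2}$. An interval of length $T$ cannot meet both $[1,T+1]$ and $[2T+2,3T+2]$, so $C\cap\hX\subseteq\hU$. By~\eqref{eq:claim}, $\omega(\hU,\Psi)\subseteq C\cap\hX$, and so the open set $\hU$ is attracting.

Let $V:=\hi^{-1}(\hU)$. By (H1) and $T\ge1$, every trajectory from $V$ meets $X\cap\tU=U$ by hybrid time $3T+2$. Conversely, $\psi([T,\infty),U)\subseteq V$ by~\eqref{eq:absorb}. Lemma~\ref{lem:omega}(i) gives $\omega(V)=\omega(U)=A$.
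\end{proof}

\begin{theorem}\label{thm:correspondence}
The assignment $\omega(\hU,\Psi)\mapsto\omega(\hi^{-1}(\hU))$, where $\hU\in\sANbhd(\hX,\Psi)$, is a lattice isomorphism $\sAtt(\hX,\Psi)\to\sAtt(\cH)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:pullback} and~\ref{lem:order}, it is a well-defined order embedding into $\sAtt(\cH)$. By Lemma~\ref{lem:onto}, it is surjective.
\end{proof}

Under TGC, Propositions~\ref{prop:tgc-conj} and~\ref{prop:known}(i) identify this isomorphism with that of~\cite{KRW}.

\subsection{Regularized preimages}

The map $\rho$ need not preserve meets of attracting neighborhoods~\cite[Example~4.15]{KRW}. We repair it using Sikorski's extension theorem: a homomorphism from a Boolean subalgebra into a complete Boolean algebra extends to the ambient algebra~\cite{Sikorski}. This step uses the axiom of choice.

\begin{theorem}\label{thm:rho}
Under TGC, there is a Boolean homomorphism $\hr:\scR(\Sigma X)\to\scR(X)$ that agrees with $\rho$ on $\tcD$ and satisfies
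\begin{equation}\label{eq:sandwich}
  X\cap\Int_{\Sigma X}E\subseteq\hr(E)\subseteq X\cap E\qquad\forall\,E\in\scR(\Sigma X).
\end{equation}
It maps $\sANbhdR(\Sigma X,\Phi)$ onto $\sANbhdR(X,\cH)$, and $\omega(\hr(E))=X\cap\omega(E,\Phi)$ on this lattice.
\end{theorem}
\begin{proof}
Since $\partial E^*=\partial E$, the lattice $\scB$ of Proposition~\ref{prop:known}(ii) is a Boolean subalgebra, and $\rho|_{\scB}$ is a Boolean homomorphism. Let $\hr$ be an extension of it to $\scR(\Sigma X)$.

Let $x\in X\cap\Int_{\Sigma X}E$. The $d_\Sigma$-spheres centered at $x$ are disjoint and $X$ is separable, so only countably many of them contain a nonempty open subset of $X$. Hence there is an open ball about $x$ whose closure $D$ lies in $E$ and belongs to $\scB$. Then $x\in\rho(D)=\hr(D)\subseteq\hr(E)$, which proves the first inclusion in~\eqref{eq:sandwich}. Applied to $E^*$, it shows that the open set $X\setminus E$ lies in $\hr(E)^*$. This set is therefore disjoint from $\hr(E)$, which proves the second inclusion.

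If $E$ is attracting, then~\eqref{eq:sandwich}, Proposition~\ref{prop:known}(i), and Lemma~\ref{lem:omega}(iii) show that $\hr(E)$ is an attracting neighborhood of $X\cap\omega(E,\Phi)$. Finally, the sets of Proposition~\ref{prop:known}(iii) satisfy $X\cap\partial E_U\subseteq\partial_XU$, so they belong to $\scB$. Thus $\tcD\subseteq\scB$ and $\hr(E_U)=\rho(E_U)=U$.
\end{proof}

\section{Finite Realization}\label{sec:realization}

\subsection{Outer approximations}

For $T>0$, let $R_T$ be the closure in $X\times X$ of the relation $\setdef{(x,y)}{y\in\psi([T,T+3],\setof{x})}$, and write $R_T(K)$ for the image of a set $K$ under $R_T$.

\begin{definition}\label{def:approx}
A multivalued map $\cF$ on a grid $\cX$ is an \emph{outer approximation with horizon $T$} if $R_T(|\xi|)\subseteq\Int|\cF(\xi)|$ for all $\xi\in\cX$. It is a \emph{$(T,\delta)$-approximation} if, in addition, $\diam(\cX)\le\delta$ and every edge $(\xi,\eta)$ has \emph{witnesses}
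\[
  x\in\overline B_\delta(|\xi|),\qquad y\in\overline B_\delta(|\eta|)\cap\psi([T,\infty),\setof{x}).
\]
We say that $\cF$ \emph{realizes} a finite sublattice $\cA\subseteq\sAtt(\cH)$ if there is a homomorphism $\ell:\cA\to\sInvsetp(\cX,\cF)$ such that $|\ell(A)|$ is an attracting neighborhood of $A$ for all $A\in\cA$.
\end{definition}

Such an $\ell$ is injective, and its evaluations form a sublattice of $\sANbhdR(X,\cH)$. For any $T,\delta>0$ and any grid of diameter at most $\delta$, the map $\cF(\xi):=\setdef{\eta}{R_T(|\xi|)\cap|\eta|\ne\emptyset}$ is a $(T,\delta)$-approximation, by~\eqref{eq:cells}.

\begin{lemma}\label{lem:outer}
Let $\cF$ be an outer approximation with horizon $T$, let $\cU\in\sInvsetp(\cX,\cF)$, and let $A:=\omega(|\cU|)$. Then
\begin{equation}\label{eq:late}
  \psi\big([(T+1)(T+2),\infty),|\cU|\big)\subseteq R_T(|\cU|)\subseteq\Int|\cF(\cU)|.
\end{equation}
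Both $|\cU|$ and $|\cF(\cU)|$ are attracting neighborhoods of $A$, and $|\cU|\subseteq\Bas(A)$.
\end{lemma}
\begin{proof}
The second inclusion in~\eqref{eq:late} holds by definition. Let $s\ge(T+1)(T+2)$ be a hybrid time of a trajectory from $|\cU|$, and choose an integer $k$ with $T+1\le s/k\le T+2$. By (H1), the trajectory has hybrid times $0=s_0<\dots<s_k=s$ with $|s_i-is/k|\le1/2$. Consecutive times differ by an amount in $[T,T+3]$. By (H2) and induction, the states at $s_1,\dots,s_k$ lie in $R_T(|\cU|)\subseteq|\cU|$. This proves~\eqref{eq:late}.

As $R_T(|\cU|)$ is compact, $A\subseteq\Int|\cF(\cU)|\subseteq\Int|\cU|$, and Lemma~\ref{lem:omega}(iii) applies to $|\cF(\cU)|$. Finally, $V:=\setdef{x}{R_T(\setof{x})\subseteq\Int|\cU|}$ is an open set containing $|\cU|$. Every trajectory from $V$ meets $|\cU|$ by hybrid time $T+3$, so $\omega(V)\subseteq A$.
\end{proof}

\subsection{Realization by edges}

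Let $\cE$ be the set of edges of $\cF$, and define $\cF^{\cE}:\cE\mvmap\cE$ by $\cF^{\cE}(\xi,\eta):=\setdef{(\eta,\zeta)}{\zeta\in\cF(\eta)}$. This is the second higher block graph of symbolic dynamics. For $\cW\subseteq\cE$, let $h(\cW):=\setdef{\eta}{(\xi,\eta)\in\cW\text{ for some }\xi}$. If $\cW$ and $\cW'$ are forward invariant, then so is $h(\cW)$, and
\[
  \cF\big(h(\cW)\cap h(\cW')\big)\subseteq h(\cW\cap\cW')\subseteq h(\cW)\cap h(\cW').
\]
Also, $h$ preserves unions and $h(\cE)=\cF(\cX)$. It follows that
\begin{equation}\label{eq:heads}
  \bomega\circ h:\sInvsetp(\cE,\cF^{\cE})\to\sAtt(\cX,\cF)
\end{equation}
is a lattice homomorphism.

\begin{theorem}\label{thm:edges}
Let $\cA\subseteq\sAtt(\cH)$ be a finite sublattice and let $\eps>0$. There are $T_0,\delta_0>0$ such that every $(T,\delta)$-approximation with $T\ge T_0$ and $\delta\le\delta_0$ admits monomorphisms
\[
  \ell^{\cE}:\cA\to\sInvsetp(\cE,\cF^{\cE}),\qquad \ell:=\bomega\circ h\circ\ell^{\cE}:\cA\to\sAtt(\cX,\cF),
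\]
for which $|h(\ell^{\cE}(A))|$ and $|\ell(A)|$ are attracting neighborhoods of $A$ contained in $B_\eps(A)$.
\end{theorem}
\begin{proof}
Decrease $\eps$ so that $\overline B_{2\eps}(A)$ is an attracting neighborhood of $A$ for all $A\in\cA$. For $\cS\subseteq\cA$, let $V_\cS:=\bigcap_{A\in\cS}\overline B_{2\eps}(A)$, with $V_\emptyset=X$. By Proposition~\ref{prop:lattice}, $\omega(V_\cS)=\bigwedge\cS$. Choose $T_0>0$ with
\[
  \psi([T_0,\infty),V_\cS)\subseteq B_{\eps/2}\big(\textstyle\bigwedge\cS\big)\qquad\forall\,\cS\subseteq\cA,
\]
and let $\delta_0:=\eps/4$. Given $\cF$, define $\cS(\xi):=\setdef{A\in\cA}{|\xi|\subseteq B_\eps(A)}$ and $a(\xi):=\bigwedge\cS(\xi)$.

Let $(\xi,\eta)$ be an edge with witnesses $x,y$. Then $x\in V_{\cS(\xi)}$, so $y\in B_{\eps/2}(a(\xi))$. Since joins are unions, $y\in B_{\eps/2}(P)$ for some $P\in\sJ(\cA)$ with $P\subseteq a(\xi)$. Choose one and call it $\lambda(\xi,\eta)$. Every point of $|\eta|$ is within $2\delta\le\eps/2$ of $y$, and hence
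\begin{equation}\label{eq:edge}
  |\eta|\subseteq B_\eps(\lambda(\xi,\eta)),\qquad a(\eta)\subseteq\lambda(\xi,\eta)\subseteq a(\xi).
\end{equation}
In particular, $\lambda(\eta,\zeta)\subseteq\lambda(\xi,\eta)$ for consecutive edges. So~\eqref{eq:label} defines a homomorphism $\ell^{\cE}$ into $\sInvsetp(\cE,\cF^{\cE})$, and $\ell$ is a homomorphism by~\eqref{eq:heads}.

Let $\cU:=h(\ell^{\cE}(A))$. By~\eqref{eq:edge}, $|\cU|\subseteq B_\eps(A)$, so $\omega(|\cU|)\subseteq A$. Conversely, if $|\xi|$ meets $B_{\eps/2}(A)$, then $a(\xi)\subseteq A$, and~\eqref{eq:edge} gives $\cF(\xi)\subseteq\cU$. Every trajectory from $B_{\eps/2}(A)$ therefore meets $|\cU|$ by hybrid time $T+3$, and $A=\omega(B_{\eps/2}(A))\subseteq\omega(|\cU|)$. By Lemma~\ref{lem:outer}, all the sets $|\cF^k(\cU)|$, including $|\cU|$ and $|\ell(A)|$, are attracting neighborhoods of $A$. This also shows that $\ell^{\cE}$ and $\ell$ are injective.
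\end{proof}

\subsection{Realization by grid elements}

\begin{theorem}\label{thm:criterion}
For a finite sublattice $\cA\subseteq\sAtt(\cH)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\cA$ satisfies the interpolation condition.
\item There are $T_0,\delta_0>0$ such that every $(T,\delta)$-approximation with $T\ge T_0$ and $\delta\le\delta_0$ realizes $\cA$.
\item Some outer approximation, with some horizon, realizes $\cA$.
\item Every contracting cofiltration contains a grid $\cX$ with a homomorphism $\ell:\cA\to\cP(\cX)$ such that $|\ell(A)|$ is an attracting neighborhood of $A$ for all $A\in\cA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). By~\eqref{eq:interp} and compactness, there are compact sets $V_1,\dots,V_m$ whose interiors cover $X$, elements $P_i\in\sJ(\cA)$, and $\eps>0$ such that
\[
  \overline B_\eps(V_i)\subseteq\Bas(P_i),\qquad
  V_i\cap\overline B_\eps(A)=\emptyset\ \text{ whenever $A\in\cA$ and $P_i\not\subseteq A$.}
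\]
Decrease $\eps$ so that every set of diameter at most $\eps$ lies in some $V_i$. By Lemmas~\ref{lem:basin} and~\ref{lem:omega}(ii), there is $T_0>0$ with $\psi([T_0,\infty),\overline B_\eps(V_i))\subseteq B_{\eps/2}(P_i)$ for all $i$. Let $\delta_0:=\eps/2$.

Given $\cF$, choose for each $\xi$ an index $i$ with $|\xi|\subseteq V_i$, and set $\lambda(\xi):=P_i$. Then
\begin{equation}\label{eq:near}
  |\xi|\cap\overline B_\eps(A)\ne\emptyset\ \Longrightarrow\ \lambda(\xi)\subseteq A\qquad\forall\,A\in\cA.
\end{equation}
If $(\xi,\eta)$ is an edge with witnesses $x,y$, then $y\in B_{\eps/2}(\lambda(\xi))$. Thus $|\eta|$ meets $\overline B_\eps(\lambda(\xi))$, and $\lambda(\eta)\subseteq\lambda(\xi)$. Hence~\eqref{eq:label} defines a homomorphism $\ell:\cA\to\sInvsetp(\cX,\cF)$. The compact set $|\ell(A)|$ lies in $\Bas(A)$, and it contains $A$ in its interior by~\eqref{eq:near}. By Lemmas~\ref{lem:basin} and~\ref{lem:omega}(iii), it is an attracting neighborhood of $A$. This proves (ii).

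Since $(T,\delta)$-approximations exist on every grid of diameter at most $\delta$, (ii) implies (iii) and (iv).

For the converses, fix $x\in X$. Let $\ell$ be as in (iii) or (iv), with labeling $\lambda$. Choose $\xi$ with $x\in|\xi|$, and let $P:=\lambda(\xi)$. If $x\in A\in\cA$, then $x\in\Int|\ell(A)|$, so $\xi\in\ell(A)$ by~\eqref{eq:cells}; that is, $P\subseteq A$. It remains to show that $x\in\Bas(P)$. In case (iii), $x\in|\ell(P)|\subseteq\Bas(P)$ by Lemma~\ref{lem:outer}. In case (iv), we are free to choose the cofiltration. Take any contracting cofiltration, and in each grid merge the elements that contain $x$. The result is a contracting cofiltration in which $x$ is interior to an element of every grid. For this cofiltration, $x\in\Int|\ell(P)|\subseteq\Bas(P)$.
\end{proof}

\begin{corollary}\label{cor:sufficient}
A finite sublattice $\cA\subseteq\sAtt(\cH)$ satisfies the interpolation condition in each of the following cases.
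\begin{enumerate}[(i)]
\item $\Bas$ preserves joins on $\cA$. This holds, in particular, if $\cA$ is a chain.
\item $\omega(X)=X$, and $A\wedge A'=A\cap A'$ for all $A,A'\in\cA$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $A\mapsto\Bas(A)$ is a homomorphism $\cA\to\cP(X)$. In case (ii), $A\mapsto A$ is one. Since $A\subseteq\Bas(A)$, the label $\lambda(x)$ given by~\eqref{eq:label} satisfies~\eqref{eq:interp} in both cases.
\end{proof}

\begin{remark}
Section~\ref{sec:lattice} and the present section up to this point use only (H1), (H2), and the existence of a trajectory from each point. Their results, including Theorem~\ref{thm:main}(ii) and (iii), therefore also hold for hybrid inclusions~\cite{GST} on a compact state space in which every point has a solution and all maximal solutions are complete. There $\psi(I,U)$ is taken over all solutions.
\end{remark}

\subsection{Fixed horizons}

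The following lemma uses Conley's Lyapunov function for an attractor--repeller pair~\cite{Conley}.

\begin{lemma}\label{lem:lyapunov}
Under TGC, $\Bas$ preserves joins. For every nonempty $A\in\sAtt(\cH)$ there is a continuous function $L:\Sigma X\to[0,1]$, nonincreasing along orbits, such that $L=0$ on $A$, $\Bas(A)=\setdef{x\in X}{L(x)<1}$, and $L(\Phi(t,z))<L(z)$ whenever $t>0$ and $0<L(z)<1$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:known}(i), $A=X\cap\tA$ for an attractor $\tA$ of $\Phi$. Let $\tU$ be an open attracting neighborhood of $\tA$, and let $\tB$ be the open set of points whose orbits meet $\tU$. Both $\tB$ and its complement are forward invariant, and compact subsets of $\tB$ converge uniformly to $\tA$. Since $X\cap\tU$ is an attracting neighborhood of $A$, Lemma~\ref{lem:omega} gives
\[
  \Bas(A)\subseteq\setdef{x}{\omega(\setof{x})\subseteq A}\subseteq X\cap\tB\subseteq\Bas(A).
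\]
A trajectory whose $\omega$-limit lies in $A\cup A'$ enters an attracting neighborhood of $A$ or of $A'$. Hence $\Bas$ preserves joins.

Choose a continuous $f:\Sigma X\to[0,1]$ with $f^{-1}(0)=\tA$ and $f^{-1}(1)=\Sigma X\setminus\tB$, and set
\[
  F(z):=\sup_{t\ge0}f(\Phi(t,z)),\qquad L(z):=\int_0^\infty e^{-t}F(\Phi(t,z))\,dt.
\]
The function $F$ is continuous on $\tB$ by uniform convergence, and at the other points because $f\le F\le1$. It is nonincreasing along orbits. On $\tB$ it is less than $1$ and tends to $0$ along orbits, and it vanishes exactly on $\tA$. The stated properties of $L$ follow.
\end{proof}

\begin{theorem}\label{thm:fixed}
Under TGC, every finite sublattice $\cA\subseteq\sAtt(\cH)$ satisfies the interpolation condition. For every $\tau>0$ there is $\delta_0>0$ such that every $(T,\delta)$-approximation with $T\ge\tau$ and $\delta\le\delta_0$ realizes $\cA$.
\end{theorem}
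\begin{proof}
The first claim follows from Lemma~\ref{lem:lyapunov} and Corollary~\ref{cor:sufficient}(i). For the second, list $\sJ(\cA)$ as $P_1,\dots,P_k$, so that $P_m\subsetneq P_i$ implies $m>i$. Let $L_i$ be the function of Lemma~\ref{lem:lyapunov} for $P_i$, and let $N_i(c):=\setdef{x\in X}{L_i(x)\le c}$. Since $\Bas$ preserves joins, each compact subset of $\Bas(A)$ lies in $\bigcup_{P_m\subseteq A}N_m(c)$ for all $c<1$ close enough to $1$. Since $\Bas$ also preserves meets and bounds, we can recursively choose $0<c_1\le\dots\le c_{k+1}<1$ so that, with $N_i:=N_i(c_i)$,
\[
  X=\bigcup_mN_m(c_1),\qquad
  N_i\cap N_l\subseteq\bigcup_{P_m\subseteq P_i\wedge P_l}N_m(c_{l+1})\quad\forall\,i<l.
\]
If $P_i$ and $P_l$ are incomparable, every index $m$ in the last union exceeds $l$. Hence $N_i\cap N_l\subseteq\bigcup_{P_m\subseteq P_i\wedge P_l}N_m$. For comparable elements this inclusion is trivial. Therefore $N(A):=\bigcup_{P_i\subseteq A}N_i$ defines a homomorphism $\cA\to\cP(X)$.

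By compactness and the strict decrease of $L_i$, there is $\kappa>0$ such that, for all $i$, we have $\kappa<c_i<1-\kappa$ and
\[
  L_i(z)\le c_i+\kappa\ \Longrightarrow\ L_i(\Phi(\tau,z))\le c_i-\kappa.
\]
Choose $\delta_0$ so that each $L_i$ differs by at most $\kappa$ at points of $X$ within distance $2\delta_0$. Given $\cF$, pick $x_\xi\in|\xi|$ for every $\xi$, and define the homomorphism $\ell(A):=\setdef{\xi}{x_\xi\in N(A)}$.

Suppose that $x_\xi\in N_i$ and that $(\xi,\eta)$ is an edge with witnesses $x,y$. Then $L_i(x)\le c_i+\kappa$, so $L_i(y)\le c_i-\kappa$, and so $x_\eta\in N_i$. Thus $\ell(A)$ is forward invariant. If $|\xi|$ meets $P_i$, then $L_i(x_\xi)\le\kappa<c_i$. Together with~\eqref{eq:cells}, this gives
\[
  A\subseteq\Int|\ell(A)|,\qquad |\ell(A)|\subseteq\bigcup_{P_i\subseteq A}N_i(c_i+\kappa)\subseteq\Bas(A).
\]
Lemmas~\ref{lem:basin} and~\ref{lem:omega}(iii) complete the proof.
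\end{proof}

\section{Examples}\label{sec:examples}

The first two examples violate the interpolation condition, although Theorem~\ref{thm:main}(i) and (ii) apply to them. The last two concern the horizon and the finiteness of $\cA$.

\begin{example}[Grazing]
Let $X$ consist of $Q=[-2,2]\times[-1,1]$ and two isolated fixed points $a,b$. On $Q$, let $(\dot u,\dot v)=(1,0)$. The guard consists of the edge $u=2$, which is reset to $a$, and the region $v\le-u^2$, which is reset to $b$. The attractors are the subsets of $\setof{a,b}$. The trajectory of $x=(-2,0)$ grazes the guard and ends at $b$, while those of $(-2,v)$ with $v>0$ end at $a$. So $x$ lies in the basin of neither join-irreducible attractor. By Theorem~\ref{thm:criterion}, the realization statement of~\cite[Theorem~1.1(iii)]{KRW} is false without TGC.
\end{example}

\begin{example}[Merging followed by branching]\label{ex:bowtie}
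Let $X=[0,1]\cup\setof{2}\cup[3,4]\cup[5,6]$ and $G=\setof{0,4,6}$, with $r(0)=2$ and $r(4)=r(6)=0$. Let $2$ be fixed, and let $\dot x$ equal $1-x$, $x-3$, and $x-5$ on $(0,1]$, $[3,4)$, and $[5,6)$, respectively. The join-irreducible attractors are
\[
  \setof{1},\qquad\setof{2},\qquad C=\setof{0,1,2}\cup[3,4],\qquad C'=\setof{0,1,2}\cup[5,6],
\]
and $C\wedge C'=\omega([0,1]\cup\setof{2})=\setof{1,2}$. Condition~\eqref{eq:interp} fails at $0$.

In fact, no map $N:\sAtt(\cH)\to\sANbhdR(X,\cH)$ with $\omega\circ N=\mathrm{id}$ preserves joins and meets. Otherwise $N(\setof{1})\cup N(\setof{2})=N(C)\wedge N(C')$ would be a neighborhood of $0$. The set $N(\setof{2})$ misses $(0,1]$, so the closed set $N(\setof{1})$ would contain $0$, whose trajectory ends at $2$.

For a continuous semiflow, every finite sublattice of attractors does lift to regular closed attracting neighborhoods; this is~\cite{KMV2}, or Theorem~\ref{thm:fixed} with $G=\emptyset$. Consequently, no continuous semiflow on a compact metric space has a homomorphism from its lattice $\sANbhdR$ to $\sANbhdR(X,\cH)$ that induces an isomorphism of attractor lattices. So the epimorphism in Theorem~\ref{thm:main}(iv) has no analogue for general $\cH$.
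\end{example}

\begin{example}[Unbounded horizons]\label{ex:horizon}
For $k\ge1$, let $X_k=[-1,0]\cup\setof{1,\dots,k}\cup[k+1,k+2]$, with guard $\setof{0,1,\dots,k+1}$. Let $r(i)=i+1$ for $i\le k$, and let $r(k+1)=-1$. Let $\dot x=-x$ on $[-1,0)$ and $\dot x=k+2-x$ on $(k+1,k+2]$. Then $\setof{0}=\omega([-1,0])$ is an attractor, although it is not forward invariant.

Suppose that $k+1\ge(T+1)(T+2)$, and let $\cU$ be forward invariant for an outer approximation with horizon $T$, with $0\in|\cU|$. By~\eqref{eq:late}, $k+1\in\Int|\cU|$, so $k+2\in\omega(|\cU|)$. Thus no such approximation detects $\setof{0}$, however fine its grid. Now take the one-point compactification of $\bigsqcup_kX_k$, with the added point in the guard and reset to itself. This is a hybrid system in which every horizon misses some attractor. Hence $T_0$ in Theorem~\ref{thm:main}(ii) and (iii) must depend on $\cA$.
\end{example}

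\begin{example}[Infinite lattices]
Let $Y=\setof{0}\cup\setdef{1/k}{k\ge1}$, $X=[0,2]\times Y$, and $G=\emptyset$, with the flow
\[
  \dot u=-u(2-u)\big((u-1)^2+y\big),\qquad\dot y=0.
\]
The sets $[0,1/2]\times Y$ and $[0,3/2]\times Y$ are attracting neighborhoods of $A=\setof{0}\times Y$ and $A'=A\cup([0,1]\times\setof{0})$. Each $C_k=[0,2]\times\setof{1/k}$ is also an attractor, and $A\wedge C_k=A'\wedge C_k=\setof{(0,1/k)}$.

Suppose that $N:\sAtt(\cH)\to\sANbhdR(X,\cH)$ is a homomorphism with $\omega\circ N=\mathrm{id}$. Since $(1,0)\in\Int N(A')$, for large $k$ we have
\[
  (1,1/k)\in N(A')\wedge N(C_k)=N(A\wedge C_k)\subseteq N(A).
\]
The closed set $N(A)$ then contains the equilibrium $(1,0)$, which contradicts $\omega(N(A))=A$. So even for a continuous flow, the lifts of the finite sublattices need not assemble into a lift of the whole lattice.
\end{example}

\end{document}
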